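\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\lam}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ls}{\lesssim}
\newcommand{\lss}{\lessapprox}
\newcommand{\ub}{\bar u}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}
\title{Size of the blow-up set and growth of the critical norm\\ in the three-dimensional Keller-Segel system}
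\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider classical solutions of the Neumann problem for
\[
 u_t=\Delta u-\na\cdot(u\na v),\qquad v_t=\Delta v-v+u
\]
in a smooth bounded domain $\Om\subset\R^3$ which blow up at a finite time $T$. No symmetry is assumed, and boundary points are included.

We prove that the blow-up set has Hausdorff dimension at most one whenever $\|u(\cdot,t)\|_{L^\infty}\le\exp((T-t)^{-o(1)})$. This covers all blow-up of type I or type II at an algebraic rate. Without any assumption on the rate, we prove that at every blow-up point $x_0$ and for every $R>0$,
\[
 \limsup_{t\nearrow T}\frac{\big(\ln\ln\frac1{T-t}\big)^{2\beta}}{\ln\frac1{T-t}}\int_{B_R(x_0)\cap\Om}u^{\frac32}(\cdot,t)=\infty
\]
with an absolute constant $\beta$. Apart from the double logarithm, this is the rate of self-similar blow-up. Both results come from a lower bound for the mass near a blow-up point. Its proof rests on a local estimate for the dissipation which requires no lower bound for the free energy.\\[5pt]
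{\bf Key words:} chemotaxis; blow-up set; partial regularity; critical norm; localized energy\\
{\bf MSC 2020:} 35B44 (primary); 35B65, 35K51, 92C17 (secondary)
\end{abstract}

\section{Introduction}
The Keller-Segel system (\cite{KS})
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\Delta u-\na\cdot(u\na v),\quad & x\in\Om,\ t\in(0,T),\\[1mm]
 v_t=\Delta v-v+u, & x\in\Om,\ t\in(0,T),\\[1mm]
 \frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0, & x\in\pO,\ t\in(0,T),\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\quad & x\in\Om,
 \end{array}\right.
\end{equation}
was designed to explain the aggregation of cells. Its singularities represent the aggregates, and so one wants to know their possible shapes. Radial solutions which blow up in finite time exist in disks (\cite{HV}), and at every mass level in balls of dimension $n\ge3$ (\cite{win13}; see also \cite{mizo20}, \cite{LZ}). Radial solutions can blow up only at the origin (\cite{NSS}, \cite{win20}). For general planar solutions, a Dirac mass forms at each isolated blow-up point, and all blow-up points are isolated if the free energy is bounded from below (\cite{NSS}).

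More is known when the second equation is replaced by an elliptic one. Planar blow-up sets are then finite (\cite{SS}). For $n\ge3$, large classes of radially decreasing solutions leave a final profile comparable to $|x|^{-2}$ (\cite{SW}), and in $\R^3$ there are solutions which blow up on a circle (\cite{HNS}, \cite{BDPM}). The general results for these simplified systems rely on a symmetrized weak formulation or on a scalar equation for the radial mass distribution. Neither tool is available for (\ref{0}).

\medskip\noindent
{\bf Specifying the goal: Describing arbitrary singularities in three dimensions.}\quad
Few facts are known to hold at every blow-up point of a nonradial solution to (\ref{0}). Mizoguchi and Souplet \cite{MS} showed that $(T-t)u$ cannot be uniformly small near such a point. For $n=2$, Heihoff and Winkler \cite{HW} recently proved that the local integral of $u\ln u$ exceeds a fixed multiple of $\ln\frac1{T-t}$ along a sequence of times, as it does for the solutions of \cite{HV}. Their work is the starting point of this paper.

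For $n=3$, the quantity which takes over the borderline role of $\int u\ln u$ is the scale-invariant integral $\int u^{3/2}$. A bound for $u$ in $L^p(\Om)$ with $p>\frac32$ excludes blow-up (\cite{BBTW}), and so does uniform integrability of $u^{3/2}$ (\cite{cao}). These criteria do not decide whether $\int u^{3/2}$ must be unbounded. Nor do they restrict the size of the blow-up set. We are not aware of a published result that prevents this set from being a surface or from having interior points, even if $\|u(\cdot,t)\|_{L^\infty}\le C(T-t)^{-2}$, say.

For the Navier-Stokes equations, the corresponding questions are addressed by the theorems of Caffarelli, Kohn and Nirenberg \cite{CKN}, of Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS}, and of Tao \cite{tao}. Partial regularity is also known for chemotaxis-fluid systems in which the signal is consumed (\cite{CLW}, \cite{CY}). In these problems the energy is bounded from below, so that the total dissipation is finite. For (\ref{0}) no such bound is available, and this is the main obstacle to overcome.

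\medskip\noindent
{\bf Main results.}\quad
We work with the solutions supplied by the standard local theory (see \cite[Lemmas 3.1 and 3.2]{BBTW}). They are smooth for $t>0$ by parabolic regularity.

\begin{prop}\label{prop0}
Let $\Om\subset\R^3$ be a bounded domain with smooth boundary, and let
\begin{equation}\label{init}
 0\le u_0\in C^0(\bom),\qquad u_0\not\equiv0,\qquad 0\le v_0\in W^{1,\infty}(\Om).
\end{equation}
Then (\ref{0}) has a maximally extended classical solution $(u,v)$ on an interval $[0,T)$, with $u>0$ and $v\ge0$ in $\bom\times(0,T)$. If $T<\infty$, then $u$ is unbounded in $\Om\times(0,T)$.
\end{prop}

\begin{defi}
Let $T<\infty$. The blow-up set $\B$ consists of those $x_0\in\bom$ for which $u$ is unbounded in $(B_R(x_0)\cap\Om)\times(0,T)$ for each $R>0$. For $t<T$ we write $\mu_t$ for the measure $u(\cdot,t)\,dx$, extended by zero to $\R^3$.
\end{defi}

In the following three theorems, $\Om$ and $(u,v)$ are as in Proposition \ref{prop0}, and $T<\infty$. The numbers $\alpha>0$ and $\beta\ge1$ are absolute constants with $\alpha\beta\le\frac1{20}$. The first theorem bounds the size of $\B$.

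\begin{theo}\label{theoA}
Let
\[
 \gamma:=\limsup_{t\nearrow T}\frac{\ln\ln\big(e+\|u(\cdot,t)\|_{L^\infty(\Om)}\big)}{\ln\frac1{T-t}}\in[0,\infty].
\]
Then $\dim_H\B\le1+\frac4\alpha\gamma$. If
\begin{equation}\label{alg}
 \|u(\cdot,t)\|_{L^\infty(\Om)}\le C(T-t)^{-p}\qquad\mbox{for all }t\in(0,T)
\end{equation}
with some $C>0$ and $p>0$, then $\dim_H\B\le1$, and moreover $\B$ has finite Hausdorff measure with respect to the gauge function $\rho\mapsto\rho\,|\ln\rho|^{-\beta}$.
\end{theo}

The second theorem is a three-dimensional counterpart of the main result in \cite{HW}. It holds for all solutions.

\begin{theo}\label{theoB}
For each $x_0\in\B$ and each $R>0$,
\begin{equation}\label{B1}
 \limsup_{t\nearrow T}\frac{\big(\ln\ln\frac1{T-t}\big)^{2\beta}}{\ln\frac1{T-t}}\int_{B_R(x_0)\cap\Om}u^{\frac32}(\cdot,t)=\infty.
\end{equation}
\end{theo}

Both follow from the next statement. It says that near a blow-up point, $u$ carries at least as much mass as the profile $|x-x_0|^{-2}$, up to a power of the logarithm of the critical norm.

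\begin{theo}\label{theoC}
There is $\eps_0=\eps_0(\Om)>0$ with the following property. Let $\lam:(0,\infty)\to[1,\infty)$ be nonincreasing and such that $r\mapsto r^\alpha\lam(r)$ is nondecreasing, and put $\eps(r):=\eps_0\lam(r)^{-\beta}$. Suppose that $x_0\in\bom$, $R_0>0$ and
\begin{equation}\label{H}
 \|u(\cdot,t)\|_{L^{3/2}(B_{R_0}(x_0)\cap\Om)}\le\exp\lam\big(\sqrt{T-t}\big)\qquad\mbox{for all }t\in(0,T).\tag{H}
\end{equation}
\begin{itemize}
\item[(i)] In a neighborhood of $x_0$, the measures $\mu_t$ converge weakly-$*$ to a measure $\mu_T$ as $t\nearrow T$.
\item[(ii)] If $x_0\in\B$, then for each sufficiently small $\overline R>0$ there is $r_1>0$ such that whenever $r\in(0,r_1)$ and $t\in[T-\eps(r)r^2,T]$, some radius $\rho\in\{8r,8^2r,\dots\}$ satisfies $\rho\le\overline R$ and
\begin{equation}\label{C1}
 \frac{\mu_t(B_\rho(x_0))}{\rho}\ge\eps(r)\Big(\frac\rho r\Big)^{\frac1{15}}.
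\end{equation}
\end{itemize}
\end{theo}

\noindent{\bf Remark.}\quad
(i) Dimension one is the expected threshold. The planar solutions of \cite{HV} satisfy (\ref{alg}), and regarded as solutions in a circular cylinder they blow up on a segment, although this domain has edges. Likewise, a solution with the self-similar bound $u\le C(T-t+|x-x_0|^2)^{-1}$ has $\io u^{3/2}=O(\ln\frac1{T-t})$.

(ii) Theorem \ref{theoA} says nothing when $\gamma$ is large. We know of no solution with $\gamma>0$, but we do not prove that $\gamma=0$ always holds. We also leave open whether the logarithm in the gauge function and the double logarithm in (\ref{B1}) can be removed. The proofs use the dimension $n=3$ in an essential way.

\medskip\noindent
{\bf Main ideas.}\quad
As in \cite{NSS} and \cite{HW}, we localize the free energy. Let $j:=\na u-u\na v$, let $D$ denote the local dissipation $\int v_t^2+\int\frac{|j|^2}u$, and let $M$ bound the local mass. We use a cut-off function that vanishes at both ends of the time interval. The cut-off in the future exploits that the solution continues to exist, in the spirit of \cite{GK}, and it replaces a lower bound for the energy. Up to logarithms, the resulting errors are at most quadratic in
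\[
 K:=\sup_{a,\rho}\frac1\rho\int_{B_\rho(a)}u.
\]
On the other hand, a virial identity with the multiplier $\frac{x-a}{|x-a|}$ of Morawetz \cite{mora68} shows that, roughly, $K^3\ls MD$. For steady states, this identity is the monotonicity formula of the Liouville equation (cf.~\cite{dalio}). The cubic bound beats the quadratic errors and gives an a priori estimate for $D$ (Lemma \ref{diss}). It plays the role which the radial energy-dissipation inequality has in \cite{win13}, and it shows that $j$ is integrable up to time $T$.

Next, if the scaled mass is small, then the set where the signal is large has short projections on all three coordinate axes. So there is a uniformly small vector field whose derivative on that set is essentially the identity. Inserting this field into the virial identity, we find that the chemotactic flux is superlinearly small in the mass (Lemma \ref{nonlin}). Thus $u$ is nearly caloric, and an $\eps$-regularity criterion follows (Lemma \ref{epsreg}).

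Finally, the bound for $j$ carries smallness of the mass backward from one time slice to a parabolic cylinder, which proves Theorem \ref{theoC}. Theorem \ref{theoA} follows by a covering argument, as in \cite{CKN}. Theorem \ref{theoB} follows by summing over scales, as in \cite{tao} and \cite{BP}. The only purpose of (\ref{H}) is to limit the number of relevant length scales.

\section{Preliminaries}
Balls are open balls in $\R^3$. Integrals, norms and suprema over a subset of $\R^3$ refer to its intersection with $\Om$, and functions on $\Om$ are extended by zero in convolutions. Conditions imposed on a time interval refer to its nonnegative part. We write $A\ls B$ if $A\le CB$ with $C=C(\Om)$.

\subsection{Heat kernel estimates and cut-off functions}
Let $G(x,y,t)=G(y,x,t)\ge0$ be the kernel of the Neumann semigroup $P_t:=e^{t(\Delta-1)}$. With some $c=c(\Om)>0$ and $g_t(x):=t^{-3/2}e^{-c|x|^2/t}$, we have
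\begin{equation}\label{G1}
 G+t^{\frac12}|\na_xG|+t|D_x^2G|+t|G_t|\ls g_t(x-y)\qquad\mbox{for all }x,y\in\bom\mbox{ and }t>0.
\end{equation}
For $t\le1$ this is classical (\cite{EI}, \cite[Theorem 2.2]{mora83}). For $t>1$ it follows from the semigroup property and the factor $e^{-t}$. In particular,
\begin{equation}\label{G2}
 G\ls d^{-3},\qquad|\na_xG|\ls d^{-4},\qquad|G_t|\ls d^{-5},\qquad\mbox{where }d:=|x-y|+\sqrt t.
\end{equation}
For $t\le2$, the same bounds hold for the kernel of $e^{t\Delta}$. They give cut-off functions which respect the boundary condition.

\begin{lem}\label{cut}
There is $\kappa=\kappa(\Om)\in(0,1)$ such that for $x_*\in\bom$ and $\rho\in(0,1]$, the function $\psi_\rho:=e^{\kappa\rho^2\Delta}{\bf 1}_{B_{2\rho}(x_*)}$ satisfies $\psi_\rho\ge\frac23$ in $B_\rho(x_*)$. Moreover, there is $\zeta_\rho\in C^2(\bom;[0,1])$ such that $\zeta_\rho=1$ in $B_\rho(x_*)$, $\zeta_\rho=0$ outside $B_{3\rho}(x_*)$, $\partial_\nu\zeta_\rho=0$ on $\pO$ and $\rho|\na\zeta_\rho|+\rho^2|D^2\zeta_\rho|\ls1$.
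\end{lem}
\begin{proof}
The kernel of $e^{\kappa\rho^2\Delta}$ has integral one in $y$. By (\ref{G1}), the region $|x-y|\ge\rho$ contributes at most $\frac13$ if $\kappa$ is small. Hence $\psi_\rho\ge\frac23$ in $B_\rho(x_*)$ and $\psi_\rho\le\frac13$ outside $B_{3\rho}(x_*)$. Take $\zeta_\rho:=\Theta(\psi_\rho)$, where $\Theta$ is smooth and nondecreasing, vanishes on $(-\infty,\frac13]$ and equals $1$ on $[\frac23,\infty)$.
\end{proof}

\subsection{Tangential vector fields}
We use two standard properties of smooth bounded domains. First, any $x,x'\in\bom$ can be joined in $\bom$ by a curve of length $\ls|x-x'|$. Second, there is $r_\Om>0$ such that each ball $B_{r_\Om}(x_*)$ with $x_*\in\bom$ carries smooth coordinates $y=(y_1,y_2,y_3)$ for which $y_3=0$ on the part of $\pO$ in the ball. The first and second derivatives of $y$ and of its inverse are bounded in terms of $\Om$.

We call a Lipschitz field $X$ on $\bom$ \emph{tangential} if $X\cdot\nu=0$ on $\pO$, and we write
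\[
 Q_X(\xi):=\tfrac12|\xi|^2\dv X-\xi\cdot DX\,\xi,\qquad\xi\in\R^3.
\]
The Morawetz multiplier can be made tangential at the price of bounded errors.

\begin{lem}\label{field}
For each $a\in\Om$ and $\rho>0$ there is a tangential field $Y$ such that, with $C=C(\Om)$,
\[
 |Y|\le C,\qquad|\dv Y|\le C+\frac C{|x-a|+\rho},\qquad
 Q_Y(\xi)\ge\Big(\frac{\rho^2}{2(|x-a|^2+\rho^2)^{3/2}}-C\Big)|\xi|^2.
\]
\end{lem}
\begin{proof}
For $b\in\R^3$ let $p_b(x):=(|x-b|^2+\rho^2)^{1/2}$ and $Y_b:=\na p_b$. Then
\[
 |Y_b|\le1,\qquad0\le\dv Y_b\le\frac3{p_b},\qquad Q_{Y_b}(\xi)=\frac{\rho^2|\xi|^2}{2p_b^3}+\frac{((x-b)\cdot\xi)^2}{p_b^3}.
\]
Let $d:=\operatorname{dist}(a,\pO)$, and let $d_0$ be the width of a tubular neighborhood of $\pO$. If $d\ge d_0$, put $\widetilde Y:=Y_a$. Then $\widetilde Y\cdot\nu$ is bounded in $C^1(\pO)$.

If $d<d_0$, write $a=a'-d\nu'$ with $a'\in\pO$ and $\nu':=\nu(a')$. Put $b:=a'+d\nu'$ and $\widetilde Y:=Y_a+Y_b$. Since $\operatorname{dist}(b,\Om)=d$, we have $p_a\le3p_b$ in $\Om$, and $p_a,p_b\ge\frac13(|x-a'|+d)$ on $\pO$. Using $p_b^2-p_a^2=-4d\,(x-a')\cdot\nu'$, we compute
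\[
 \widetilde Y\cdot\nu=\big((x-a')\cdot\nu\big)\Big(\frac1{p_a}+\frac1{p_b}\Big)-\frac{4d^2(\nu'\cdot\nu)\,\big((x-a')\cdot\nu'\big)}{p_ap_b(p_a+p_b)}\qquad\mbox{on }\pO.
\]
On $\pO$, both $(x-a')\cdot\nu$ and $(x-a')\cdot\nu'$ are $O(|x-a'|^2)$, and their tangential gradients are $O(|x-a'|)$. So again $\widetilde Y\cdot\nu$ is bounded in $C^1(\pO)$, uniformly in $a$ and $\rho$.

In both cases we obtain $Y$ by subtracting from $\widetilde Y$ an extension of $(\widetilde Y\cdot\nu)\nu$ which is bounded in $W^{1,\infty}(\Om)$.
\end{proof}

\subsection{Admissible cylinders}
From now on, until the proof of Theorem \ref{theoC} is complete, we fix $(u,v)$, $x_0$, $R_0$ and $\lam$ as in that theorem, with some $\alpha\in(0,\frac12]$ to be specified. We let
\[
 c_0:=\sup_{T/4\le t\le T}\big(\|\na P_tv_0\|_{L^\infty(\Om)}+\|\partial_tP_tv_0\|_{L^\infty(\Om)}\big)
\]
and fix $r_0\in(0,1]$ such that $8r_0\le\min\{R_0,r_\Om\}$, $16r_0^2\le T$ and $c_0r_0^{2/5}\le1$. Our estimates take place in cylinders of radius $R$ and duration $s^2$, where $s$ may be much smaller than $R$.

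\begin{defi}\label{adm}
We call $(x_*,t_*,R,s,M)$ admissible if $x_*\in\bom$, $|x_*-x_0|\le r_0$, $t_*\in[\frac T2,T]$, $0<s\le R\le r_0$,
\begin{equation}\label{adm1}
 s^{\frac85}\le M\le R^{\frac75}s^{-\frac25},
\end{equation}
and
\begin{equation}\label{adm2}
 \mu_t(B_{AR}(x_*))\le A^{\frac85}M\qquad\mbox{for all }A\ge1\mbox{ and }t\in[t_*-A^2s^2,t_*).
\end{equation}
With such a tuple we associate the numbers
\[
 L:=2\lam(s)+\ln\frac Rs+\ln_+\frac RM,\qquad N:=1+\frac Ms\Big(\frac Rs\Big)^{\frac35},\qquad
 \eta:=\frac{Ns^2}{R^2}=\frac{s^2}{R^2}+\frac MR\Big(\frac sR\Big)^{\frac25}.
\]
\end{defi}

We shall often use that
\begin{equation}\label{par}
 L\ge2,\qquad e^{-L}R\le\min\{s,M\},\qquad M\le Ns,\qquad\eta\le2.
\end{equation}
An admissible tuple remains admissible when $s$ is replaced by $2^{-i}s$ with $i\ge0$. The numbers $L_i$ and $\eta_i$ of the new tuple satisfy
\begin{equation}\label{shrink}
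 L_i\le(1+i)2^{\alpha i}L\qquad\mbox{and}\qquad\eta_i\le2^{-\frac{2i}5}\eta.
\end{equation}

We write $A\lss B$ if $A\ls L^qB$ with an absolute constant $q$. Only finitely many exponents $q$ will occur, and none of them depends on $\alpha$. We take $\alpha$ so small that $q\alpha\le\frac1{20}$ for each of them. The same is required of the exponents $\beta_1$ and $\beta$, which will be defined in terms of these $q$.

\section{An a priori bound for the local dissipation}\label{sec3}
In this section $(x_*,t_*,R,s,M)$ is admissible. We write $B_\rho:=B_\rho(x_*)$ and
\[
 J_\sig:=\Big[t_*-\sig s^2,\ t_*-\frac{s^2}{4\sig}\Big],\qquad\sig\in[1,3].
\]

\subsection{Splitting the signal}
Let $t_0:=t_*-4s^2\ge\frac T4$. Choose $\chi\in C_0^\infty(B_{6R};[0,1])$ with $\chi=1$ in $B_{5R}$, and put
\[
 \ub:=\chi u,\qquad w(\cdot,t):=\int_{t_0}^tP_{t-\tau}\ub(\cdot,\tau)\,d\tau,\qquad h:=v-w,\qquad f:=w_t+w.
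\]
These functions are smooth for $t\in(t_0,T)$, and $\partial_\nu w=0$ on $\pO$. With $j=\na u-u\na v$ we have $j\cdot\nu=0$ on $\pO$ and
\begin{equation}\label{eq}
 u_t=\dv j,\qquad-\Delta w=u-f,\qquad\na u=j+u\na w+u\na h\qquad\mbox{in }B_{5R}.
\end{equation}
Since $\lam(s/4)\le2\lam(s)$, it follows from (\ref{adm2}) and (\ref{H}) that
\begin{equation}\label{ub}
 \|\ub(\cdot,t)\|_{L^1(\Om)}\ls M\quad\mbox{and}\quad\|\ub(\cdot,t)\|_{L^{3/2}(\Om)}\le e^L\qquad\mbox{for }t\in\Big[t_0,t_*-\frac{s^2}{12}\Big].
\end{equation}
The part $h$ of the signal was produced long ago or far away, and it is therefore regular.

\begin{lem}\label{old}
There is $h_*\in\R$ such that in $B_{4R}\times J_3$,
\[
 |h-h_*|\ls N,\qquad|\na h|\ls\frac M{s^2},\qquad|h_t|\ls\frac M{s^3}.
\]
\end{lem}
\begin{proof}
Let $\mathcal C_i:=B_{2^iR}\times[t_*-4^is^2,t_*)$. By Duhamel's formula, $h-P_tv_0$ is the heat potential of the source $(1-\chi{\bf 1}_{\{t\ge t_0\}})u$, which vanishes in $B_{5R}\times[t_0,t_*)\supset\mathcal C_1$. For $i\ge1$, let $h_i$ be the potential of the part of this source in $\mathcal C_{i+1}\setminus\mathcal C_i$. By (\ref{adm2}), this part has integral $\ls2^{18i/5}s^2M$. Its parabolic distance from $B_{\max\{4,2^{i-1}\}R}\times J_3$ is at least $2^{i-3}s$. On the latter set, (\ref{G2}) thus gives
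\[
 |h_i|\ls2^{\frac{3i}5}\frac Ms,\qquad|\na h_i|\ls2^{-\frac{2i}5}\frac M{s^2},\qquad|\partial_th_i|\ls2^{-\frac{7i}5}\frac M{s^3}.
\]
The last two bounds are summable. Moreover, the oscillation of $h_i$ in $B_{4R}\times J_3$ is $\ls2^{3i/5}\frac Ms\min\{1,2^{-i}\frac Rs\}$. For $i\le C(\Om)$ this follows from the bound for $|h_i|$, and for larger $i$ we also integrate $\na h_i$ along curves of length $\ls R$. The sum of these oscillations is $\ls\frac Ms(\frac Rs)^{3/5}$. Finally, the term $P_tv_0$ obeys the claimed estimates because $c_0R\le1$ and $c_0\le s^{-2/5}\le Ms^{-2}$.
\end{proof}

To estimate $w$, we discard all lengths below $\rho_0:=e^{-4L}R$. For $t\in J_3$ and $\sig\in[1,3]$ we define
\[
 W(\cdot,t):=\int_{\rho_0^2}^{t-t_0}g_\tau*\ub(\cdot,t-\tau)\,d\tau,\qquad V_\sig(t):=N+\sup_{B_{\sig R}}W(\cdot,t),\qquad k_\sig:=\frac1s\|V_\sig\|_{L^2(J_\sig)},
\]
as well as
\[
 E_\sig(t):=\int_{B_{\sig R}}|\na w|^2,\qquad D_\sig(t):=\int_{B_{\sig R}}\Big(f^2+\frac{|j|^2}u\Big),\qquad\pi:=\ln(R^2u)-v+h_*.
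\]
Then $j=u\na\pi$. The number $k_\sig$ is finite and nondecreasing in $\sig$, and $k_\sig\ge\frac N2$. Our aim is to prove that $k_2\lss N$. The next lemma shows that this will control all parts of the energy.

\begin{lem}\label{pot}
Let $t\in J_3$ and $\sig\in[1,3]$. For every measurable $S\subset\Om$,
\begin{equation}\label{pot1}
 \int_S|\na w|^2\ls LM\sup_SW+M\min\Big\{1,\frac MR\Big\}.
\end{equation}
Moreover,
\begin{equation}\label{pot2}
 E_\sig+\int_{B_{\sig R}}\big(w^2+u+u|\pi|\big)\lss MV_\sig\qquad\mbox{and}\qquad\int_{B_{\sig R}}u\pi^2\lss MV_\sig^2.
\end{equation}
\end{lem}
\begin{proof}
Write $w=w_1+w_2$ with $w_2:=\int_0^{\rho_0^2}P_\tau\ub(\cdot,t-\tau)\,d\tau$. By (\ref{G1}), (\ref{ub}) and Young's inequality for convolutions,
\[
 \|w_2\|_{L^6(\Om)}+\|\na w_2\|_{L^2(\Om)}\ls e^L\int_0^{\rho_0^2}\tau^{-\frac34}d\tau\ls e^{-L}R^{\frac12}.
\]
In view of (\ref{par}), this yields $\io|\na w_2|^2\ls M\min\{1,\frac MR\}$ and $\io\ub w_2^2\ls e^{-L}R\le M$.

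Next, $0\le w_1\ls W$. By the Cauchy-Schwarz inequality in $\tau$,
\[
 |\na w_1|^2\ls W\cdot\int_{\rho_0^2}^{t-t_0}g_\tau*\ub(\cdot,t-\tau)\,\frac{d\tau}\tau.
\]
The last factor has spatial integral $\ls LM$, which proves (\ref{pot1}). We also obtain $\int_{B_{\sig R}}uw^2\ls MV_\sig^2$. In addition, $\|w\|_{L^2(\Om)}\ls M\int_0^{4s^2}\tau^{-3/4}d\tau$, so that $\io w^2\ls M^2s\le MN$.

It remains to treat $\ln U$, where $U:=R^2u$. We have $U\ln^2U\ls e^{-5L}$ if $U<e^{-10L}$, and $\ln^2U\ls e^{-5L/2}U^{1/2}$ if $U>e^{10L}$. Hence
\[
 \int_{B_{3R}}u\ln^2U\ls L^2M+e^{-5L}R+e^{-\frac{5L}2}R\int_{B_{3R}}u^{\frac32}\ls L^2M.
\]
As $\pi=\ln U-w-(h-h_*)$, Lemma \ref{old} now gives the bound for $\int u\pi^2$. The bound for $\int u|\pi|$ follows by the Cauchy-Schwarz inequality.
\end{proof}

\subsection{A localized energy inequality and a virial estimate}
We first bound the dissipation in terms of $k_\sig$. The sign of the energy plays no role here.

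\begin{lem}\label{energy}
If $1\le\sig<\sig+\del\le3$, then
\[
 \int_{J_\sig}D_\sig\,dt\lss\del^{-2}\,\frac MN\,k_{\sig+\del}^2.
\]
\end{lem}
\begin{proof}
Let $F:=u(\pi-1)+\frac12|\na w|^2+\frac12w^2$. By (\ref{eq}),
\[
 \partial_t\big(u(\pi-1)\big)=\pi\dv j-uw_t-uh_t,\qquad\tfrac12\partial_t\big(|\na w|^2+w^2\big)=\dv(w_t\na w)+w_t(u-w_t)
\]
in $B_{5R}$. Therefore
\[
 F_t+w_t^2+\frac{|j|^2}u=\dv(\pi j+w_t\na w)-uh_t,
\]
and the field under the divergence is tangential. Choose a cut-off function $\zeta(x,t)\in[0,1]$ which equals $1$ in $B_{\sig R}\times J_\sig$, is supported in the interior of $B_{(\sig+\del)R}\times J_{\sig+\del}$, and satisfies $R|\na\zeta|+s^2|\zeta_t|\ls\del^{-1}$. We multiply by $\zeta^2$, integrate and use Young's inequality. By Lemmas \ref{old} and \ref{pot}, with $k:=k_{\sig+\del}$,
\begin{align*}
 \iint\zeta^2\Big(w_t^2+\frac{|j|^2}u\Big)
 &\ls\del^{-2}\int_{J_{\sig+\del}}\int_{B_{(\sig+\del)R}}\Big(\frac{|F|}{s^2}+\frac{u\pi^2+|\na w|^2}{R^2}+u|h_t|\Big)\\
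 &\lss\del^{-2}\Big(Mk+\frac{s^2}{R^2}Mk^2+\frac{M^2}s\Big).
\end{align*}
Since $\frac{s^2}{R^2}\le\frac2N$ and $\frac Ms\le N\le2k$, each term in parentheses is $\ls\frac MNk^2$. By (\ref{pot2}), also $\iint\zeta^2w^2\lss Mk\ls\frac MNk^2$, and the claim follows.
\end{proof}

For an estimate in the opposite direction, we use two identities at a fixed time.

\begin{lem}\label{virial}
If $t\in J_3$ and $X$ is a tangential field supported in $B_{4R}$, then
\begin{align}
 \io u\na w\cdot X&=\io f\na w\cdot X-\io Q_X(\na w),\label{P1}\\
 \io Q_X(\na w)&=\io u\dv X+\io(f\na w+j+u\na h)\cdot X.\label{P2}
\end{align}
\end{lem}
\begin{proof}
Since $\partial_\nu w=X\cdot\nu=0$ on $\pO$, two integrations by parts give $\io\Delta w\,\na w\cdot X=\io Q_X(\na w)$. With $u=f-\Delta w$ this is (\ref{P1}). To obtain (\ref{P2}), insert $u\na w=\na u-j-u\na h$ and use $\io\na u\cdot X=-\io u\dv X$.
\end{proof}

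Applied to the field from Lemma \ref{field}, the second identity controls the quantity
\[
 K_\sig(t):=N+\sup\Big\{\frac1\rho\int_{B_\rho(a)}\ub(\cdot,t)\ \Big|\ a\in B_{\sig R}\cap\Om,\ \rho\ge\rho_0\Big\}.
\]

\begin{lem}\label{mor}
Let $t\in J_3$ and $1\le\sig<\sig+\del\le3$. With $V:=V_{\sig+\del}(t)$ and $D:=D_{\sig+\del}(t)$,
\[
 K_\sig^2(t)\lss\del^{-2}\Big(NV+(MD)^{\frac23}+(MDV)^{\frac12}\Big).
\]
\end{lem}
\begin{proof}
Fix $a\in B_{\sig R}\cap\Om$ and $\rho\ge\rho_0$, and let $\theta:=\rho^{-1}\int_{B_\rho(a)}\ub$. If $\rho\ge\frac{\del s}4$, then $\theta\ls\frac M{\del s}\le\frac N\del$. So assume that $\rho<\frac{\del s}4$.

Take a cut-off function $\xi$ which equals $1$ in $B_{\del R/2}(a)$, is supported in $B_{\del R}(a)$, and satisfies $|\na\xi|\ls(\del R)^{-1}$. With $Y$ from Lemma \ref{field}, we apply (\ref{P2}) to $X:=\xi Y$ and obtain
\[
 \frac1\rho\int_{B_{2\rho}(a)}|\na w|^2\ls\int_{B_{\del R}(a)}\frac u{|x-a|+\rho}+\frac{E_{\sig+\del}+M}{\del R}+\big(D(E_{\sig+\del}+M)\big)^{\frac12}+\frac{M^2}{s^2}.
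\]
The first integral on the right splits into $\ls L$ dyadic pieces, each of size $\ls K_\sig$. By (\ref{pot2}) and $\frac MR\le\frac Ms\le N\le V$, we infer that
\begin{equation}\label{mor1}
 \frac1\rho\int_{B_{2\rho}(a)}|\na w|^2\lss K_\sig+\del^{-1}NV+(MDV)^{\frac12}.
\end{equation}
Next we test $u=f-\Delta w$ with a cut-off function between $B_\rho(a)$ and $B_{2\rho}(a)$. This gives
\[
 \theta^2\ls\rho D+\frac1\rho\int_{B_{2\rho}(a)}|\na w|^2.
\]
If the first summand is the larger one, then $\theta^3\ls MD$, because $\rho\theta\ls M$. Otherwise (\ref{mor1}) applies. Taking the supremum over $a$ and $\rho$, we arrive at
\[
 K_\sig^2\lss K_\sig+\del^{-2}NV+(MD)^{\frac23}+(MDV)^{\frac12}.
\]
As $K_\sig<\infty$ and $NV\ge1$, Young's inequality removes the first term on the right.
\end{proof}

\subsection{Closing the estimates. Integrability of the flux}
Lemmas \ref{energy} and \ref{mor} combine to a sublinear inequality for $k_\sig$, which can be iterated.

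\begin{lem}\label{diss}
We have
\[
 \int_{J_1}D_{3/2}\,dt\lss MN\qquad\mbox{and}\qquad\int_{J_1}E_{3/2}\,dt\lss MNs^2.
\]
\end{lem}
\begin{proof}
Let $1\le\sig<\sig+3\del\le3$. For $a\in B_{\sig R}\cap\Om$, $t'\in J_3$ and $\tau\ge\rho_0^2$, a decomposition into dyadic annuli gives $(g_\tau*\ub(\cdot,t'))(a)\ls\tau^{-1}K_\sig(t')$. We use this for $\tau\le\del s^2$, and the bound $g_\tau*\ub\ls M\tau^{-3/2}$ for larger $\tau$. Thus
\[
 V_\sig(t)\ls\int_{\{\rho_0^2\le\tau\le\del s^2\}}K_\sig(t-\tau)\,\frac{d\tau}\tau+\del^{-\frac12}N\qquad\mbox{for }t\in J_\sig.
\]
Here $t-\tau\in J_{\sig+\del}$, so Minkowski's inequality yields
\begin{equation}\label{d1}
 k_\sig^2\lss\del^{-1}s^{-2}\int_{J_{\sig+\del}}K_{\sig+\del}^2\,dt.
\end{equation}
Put $k:=k_{\sig+3\del}$. By Lemma \ref{energy} and $M\le Ns$,
\[
 \frac M{s^2}\int_{J_{\sig+2\del}}D_{\sig+2\del}\,dt\lss\del^{-2}Nk^2.
\]
We insert Lemma \ref{mor} into (\ref{d1}) and use H\"older's inequality in time. Since $N\le2k$, this gives
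\[
 k_\sig^2\lss\del^{-5}\Big(Nk+N^{\frac23}k^{\frac43}+N^{\frac12}k^{\frac32}\Big)\ls\del^{-5}N^{\frac12}k^{\frac32}.
\]
Consequently, the numbers $z_i:=N^{-1}k_{3-2^{-i}}$ satisfy $z_i\le A\,8^iz_{i+1}^{3/4}$ for all $i\ge0$, with some $A\lss1$. They are bounded by $N^{-1}k_3<\infty$, and therefore
\[
 z_0\le\prod_{i\ge0}(A\,8^i)^{(3/4)^i}\ls A^4.
\]
So $k_2\lss N$. The claims now follow from Lemma \ref{energy} and (\ref{pot2}).
\end{proof}

This estimate can be summed up to the time $t_*$, even if $t_*=T$.

\begin{cor}\label{flux}
We have
\[
 \int_{t_*-s^2}^{t_*}\int_{B_R}|j|\lss MR\sqrt\eta.
\]
\end{cor}
\begin{proof}
By the Cauchy-Schwarz inequality and Lemma \ref{diss}, $\int_{J_1}\int_{B_R}|j|\lss(Ms^2\cdot MN)^{1/2}=MR\sqrt\eta$. Apply this with $2^{-i}s$ in place of $s$, for all $i\ge0$. The corresponding intervals $J_1$ cover $[t_*-s^2,t_*)$. The claim follows from (\ref{shrink}), because $\sum_i(1+i)^q2^{q\alpha i}2^{-i/5}\ls1$.
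\end{proof}

\section{Small mass enforces regularity}
\subsection{Superlinear smallness of the chemotactic flux}
The bounds in Lemma \ref{diss} are only linear in a small mass $M$. To compare $u$ with a solution of the heat equation, we need to gain a power of $M/R$. We keep the notation of Section \ref{sec3}.

\begin{lem}\label{small}
Let $(x_*,t_*,R,s,M)$ be admissible with $m:=\frac MR\le1$, and let $\vartheta:=\frac Rs$. Then
\[
 \int_{J_1}E_1\,dt\lss\vartheta^2m^{\frac19}MR^2.
\]
\end{lem}
\begin{proof}
Fix $t\in J_1$. Let $\xi\in C_0^\infty(B_{3R/2};[0,1])$ satisfy $\xi=1$ in $B_R$ and $|\na\xi|\ls R^{-1}$, and put
\[
 I:=\io\xi^2|\na w|^2,\qquad H:=E_{3/2}+R^2D_{3/2}+\vartheta^4M.
\]
Since $N\le2\vartheta^2$, Lemma \ref{diss} gives $\int_{J_1}H\,dt\lss\vartheta^2MR^2$. It thus suffices to prove that
\begin{equation}\label{s0}
 I\ls Lm^{\frac19}H.
\end{equation}
We note that $|\na h|\ls\vartheta^2R^{-1}$ in $B_{4R}$, by Lemma \ref{old}.

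\emph{Step 1: The set where $W$ is large has short projections.} Let $y$ be the coordinates on $B_{r_\Om}(x_*)\supset B_{6R}$ from Section 2.2. For $i\in\{1,2,3\}$ and $z\in\R$, let
\[
 W_i(z):=\int_{\rho_0^2}^{t-t_0}\int_{B_{6R}}\tau^{-\frac32}e^{-c'|z-y_i(x')|^2/\tau}\,\ub(x',t-\tau)\,dx'\,d\tau.
\]
As $y_i$ is Lipschitz, we can choose $c'=c'(\Om)>0$ such that $W(x,t)\le W_i(y_i(x))$ in $B_{6R}$. Moreover, $\int_\R W_i\ls LM$. So the open sets $A_i:=\{W_i>m^{1/2}\}\subset\R$ have length $\ls Lm^{1/2}R$. Define
\[
 S:=\{x\in B_{2R}\ |\ y_i(x)\in A_i\mbox{ for all }i\},\qquad\Sigma:=\{x\in B_{2R}\ |\ y_i(x)\in A_i\mbox{ for some }i\}.
\]
In $B_{2R}\setminus S$ we have $W\le m^{1/2}$. Using (\ref{pot1}), we conclude that
\begin{equation}\label{s1}
 |\Sigma|\ls Lm^{\frac12}R^3\qquad\mbox{and}\qquad\int_{B_{2R}\setminus S}|\na w|^2\ls Lm^{\frac12}M.
\end{equation}

\emph{Step 2: A small field which dilates $S$.} Let $b_1,b_2,b_3$ be the columns of $(Dy)^{-1}$, and let
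\[
 X(x):=\sum_{i=1}^3\Big(\int_0^{y_i(x)}{\bf 1}_{A_i}(z)\,dz\Big)b_i(x).
\]
Then $|X|\ls Lm^{1/2}R$. On $\pO$ we have $y_3=0$ and hence $X\cdot\na y_3=0$, so $\xi^2X$ is tangential. Furthermore,
\[
 DX=\sum_{i=1}^3{\bf 1}_{A_i}(y_i)\,b_i\otimes\na y_i+O\big(Lm^{\frac12}R\big)\qquad\mbox{a.e.\ in }B_{2R}.
\]
The sum is a bounded matrix. It equals the identity in $S$, and its trace is at most $3\cdot{\bf 1}_\Sigma$. For the identity matrix, the form $Q$ equals $\frac12|\cdot|^2$. We apply (\ref{P2}) to $\xi^2X$. The terms involving $X$ itself or the above remainder are
\[
 \ls Lm^{\frac12}\Big(E_{3/2}+M+R\big(D_{3/2}(E_{3/2}+M)\big)^{\frac12}+\vartheta^2M\Big)\ls Lm^{\frac12}H.
\]
Together with (\ref{s1}), this gives
\begin{equation}\label{s2}
 I\le6\int_\Sigma\xi^2u+CLm^{\frac12}H.
\end{equation}

\emph{Step 3: The mass in $\Sigma$.} Let $l:=m^{-2/9}\ge1$ and $U:=R^2u/l$. We first treat large values of $U$. Testing $u=f-\Delta w$ with $\xi^2\ln_+U$ and using (\ref{eq}), we obtain
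\[
 \io\xi^2u\ln_+U=\io\big(\xi^2f+2\xi\na\xi\cdot\na w\big)\ln_+U+\int_{\{U>1\}}\xi^2\na w\cdot\Big(\na w+\na h+\frac ju\Big).
\]
Both $\ln_+^2U$ and ${\bf 1}_{\{U>1\}}$ are bounded by $U$, and $\int_{B_{2R}}U\ls R^2M/l$. Also $\frac1u\le\frac{R^2}l$ where $U>1$. By the Cauchy-Schwarz inequality, the right-hand side is therefore at most $I+Cl^{-1/2}H$. Hence
\begin{equation}\label{s3}
 6\int_{\{U\ge e^{12}\}}\xi^2u\le\tfrac12I+Cm^{\frac19}H.
\end{equation}
For the remaining values, let $\phi:=\min\{u,e^{12}lR^{-2}\}^{1/2}$. By (\ref{eq}),
\[
 |\na\phi|^2\ls\frac{|j|^2}u+\frac l{R^2}|\na w|^2+u|\na h|^2.
\]
The Sobolev inequality in $\Om$ thus yields $\|\xi\phi\|_{L^6(\Om)}^2\ls lR^{-2}H$. By H\"older's inequality and (\ref{s1}),
\begin{equation}\label{s4}
 \int_{\Sigma\cap\{U<e^{12}\}}\xi^2u\le|\Sigma|^{\frac23}\|\xi\phi\|_{L^6(\Om)}^2\ls Lm^{\frac13}lH=Lm^{\frac19}H.
\end{equation}
Now (\ref{s0}) follows from (\ref{s2}), (\ref{s3}) and (\ref{s4}).
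\end{proof}

Interpolation with Corollary \ref{flux} removes the factor $\vartheta^2$ and gives an estimate up to the time $t_*$. We write $b:=\frac1{396}$.

\begin{lem}\label{nonlin}
Let $(x_*,t_*,R,R,M)$ be admissible, and let $m:=\frac MR$. Let $X(\cdot,t)$ be a measurable family of tangential fields, supported in $B_R$, with $|X|+R|DX|\le1$. Then
\[
 \int_{t_*-R^2}^{t_*}\Big|\io u\na v\cdot X\Big|\,dt\lss m^bMR.
\]
\end{lem}
\begin{proof}
By (\ref{adm1}), $m\le1$. Fix $i\ge0$ and consider the admissible tuple with $s=2^{-i}R$, so that $\vartheta=2^i$. Let $a_i$ be the integral of $|\io u\na v\cdot X|$ over its interval $J_1$. From (\ref{P1}) and Lemmas \ref{old}, \ref{diss} and \ref{small},
\[
 a_i\ls\Big(\int_{J_1}D_1\Big)^{\frac12}\Big(\int_{J_1}E_1\Big)^{\frac12}+\frac1R\int_{J_1}E_1+M^2\ls L_i^q\,\vartheta^2m^{\frac1{18}}MR.
\]
On the other hand, $\io u\na v\cdot X=-\io u\dv X-\io j\cdot X$. Thus Corollary \ref{flux} gives
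\[
 a_i\ls\frac{Ms^2}R+L_i^qMR\sqrt{\eta_i}\ls L_i^q\,\vartheta^{-\frac15}MR.
\]
The geometric mean of the two bounds with weights $\frac1{22}$ and $\frac{21}{22}$ is $L_i^q\,2^{-i/10}m^bMR$. By (\ref{shrink}), summation over $i$ proves the claim.
\end{proof}

\subsection{Decay of the mass. An $\eps$-regularity criterion}
A duality argument now shows that the mass decays almost as it does for the heat equation.

\begin{lem}\label{decay}
There are $C_1=C_1(\Om)>0$ and an absolute constant $q_1\ge1$ such that if $(x_*,t_*,R,R,M)$ is admissible, $m:=\frac MR$ and $\theta\in(0,\frac1{16}]$, then
\[
 \mu_t(B_{\theta R}(x_*))\le C_1\big(\theta^3+\theta^{-2}L^{q_1}m^b\big)M\qquad\mbox{for all }t\in[t_*-\theta^2R^2,t_*).
\]
\end{lem}
\begin{proof}
Fix $t_1\in[t_*-\theta^2R^2,t_*)$. With the functions from Lemma \ref{cut}, let $\zeta:=\zeta_{R/4}$ and $\psi(\cdot,t):=e^{(t_1-t)\Delta}\psi_{\theta R}$ for $t\in[t_*-R^2,t_1]$. As $\partial_\nu(\zeta\psi)=0$ on $\pO$,
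\[
 \frac d{dt}\io u\zeta\psi=\io u\,(2\na\zeta\cdot\na\psi+\psi\Delta\zeta)+\io u\na v\cdot\na(\zeta\psi).
\]
By (\ref{G2}), we have $\psi(\cdot,t_*-R^2)\ls\theta^3$ in $\Om$, and $\psi+R|\na\psi|\ls\theta^3$ outside $B_{R/4}$. So the initial value and the first integral on the right contribute $\ls\theta^3M$. By (\ref{G1}), the tangential field $X:=\theta^2R\,\na(\zeta\psi)$ satisfies $|X|+R|DX|\ls1$. We extend it by zero for $t>t_1$ and apply Lemma \ref{nonlin}. This shows that the last integral contributes $\lss\theta^{-2}m^bM$. Finally, $\zeta\psi(\cdot,t_1)\ge\frac23$ in $B_{\theta R}$.
\end{proof}

We fix $\theta=\theta(\Om)\in(0,\frac1{16}]$ such that $C_1\theta^3\le\frac12\theta^{8/5}$, and we let $\beta_1:=q_1/b$. Iterating Lemma \ref{decay} leads to the following criterion.

\begin{lem}\label{epsreg}
There is $\eps_1=\eps_1(\Om)>0$ with the following property. Let $r\in(0,\theta r_0]$ and $\Gamma\ge1$ satisfy $\Gamma r^{3/5}\le\eps_1\lam(r)^{-\beta_1}$, and assume that
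\begin{equation}\label{e0}
 \mu_t(B_\rho(x_0))\le\Gamma\rho^{\frac85}\qquad\mbox{for all }\rho\ge r\mbox{ and }t\in[T-\rho^2,T).
\end{equation}
Then $x_0\notin\B$.
\end{lem}
\begin{proof}
Let $\mathcal Q:=(\overline{B_r(x_0)}\cap\bom)\times[T-r^2,T)$.

\emph{Step 1: A subcritical Morrey bound.} Fix $(x_*,t_*)\in\mathcal Q$. We claim that for every $\rho>0$,
\begin{equation}\label{e1}
 \mu_t(B_\rho(x_*))\le4\Gamma\rho^{\frac85}\qquad\mbox{for all }t\in[t_*-\rho^2,t_*).
\end{equation}
For $\rho\ge r$ this follows from (\ref{e0}), applied with the radius $2\rho$. Suppose that $R\le r/\theta$ and that (\ref{e1}) holds for all $\rho\ge R$. Put $M:=4\Gamma R^{8/5}$ and $m:=M/R$. Since $\lam$ is nonincreasing and $\rho^{3/5}\lam(\rho)^{\beta_1}$ is nondecreasing,
\[
 m\le m\lam(R)^{\beta_1}\le4\theta^{-\frac35}\eps_1.
\]
For small $\eps_1$, the tuple $(x_*,t_*,R,R,M)$ is thus admissible, with $L=2\lam(R)+\ln\frac1m$. Moreover,
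\[
 L^{q_1}m^b\ls\big(m\lam(R)^{\beta_1}\big)^b+m^b\ln^{q_1}\frac1m.
\]
We can therefore fix $\eps_1$ so small that $C_1\theta^{-2}L^{q_1}m^b\le\frac12\theta^{8/5}$. Then Lemma \ref{decay} gives (\ref{e1}) for $\rho=\theta R$. By induction, (\ref{e1}) holds for all $\rho\ge\theta^ir$ and all $i\ge0$.

\emph{Step 2: Boundedness.} In this step, constants may depend on $\Gamma$ and on the solution. Let
\[
 d(x,t):=\min\Big\{r-|x-x_0|,\ \sqrt{t-T+r^2}\Big\},
\]
and suppose that $x_0\in\B$. Then $d^2u$ is unbounded in $\mathcal Q$. Let $(x_1,t_1)$ be a maximum point of $d^2u$ in $\mathcal Q\cap\{t\le T'\}$, and let $\ell:=u(x_1,t_1)^{-1/2}$. As $T'\nearrow T$, we have $d(x_1,t_1)/\ell\to\infty$ and hence $\ell\to0$. For $T'$ close to $T$, it follows that $d\ge\frac12d(x_1,t_1)$ and
\begin{equation}\label{e2}
 u\le4\ell^{-2}\qquad\mbox{in }B_{2\ell}(x_1)\times[t_1-2\ell^2,t_1].
\end{equation}
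Let $(x,t)\in B_\ell(x_1)\times[t_1-\ell^2,t_1]$. The integral of $u$ over $B_\rho(x)\times[t-\rho^2,t)$ is at most $C\rho^5\ell^{-2}$ for $\rho\le\ell$ by (\ref{e2}), and at most $C\rho^{18/5}$ for all $\rho$ by (\ref{e1}). Duhamel's formula and (\ref{G2}) therefore give
\[
 |\na v(x,t)|\le c_0+C\sum_{i\ge0}2^{-i}\ell^{-1}+C\sum_{i\ge0}(2^i\ell)^{-\frac25}\le C\ell^{-1}.
\]
Now let $\zeta:=\zeta_{\ell/4}$ be the function from Lemma \ref{cut} with center $x_1$. Then
\[
 (\zeta u)_t=\Delta(\zeta u)-\na\cdot(\zeta u\na v+2u\na\zeta)+u\Delta\zeta+u\na v\cdot\na\zeta,
\]
and $\partial_\nu(\zeta u)=0$ on $\pO$. The field under the divergence is tangential and bounded by $C\ell^{-3}$. The last two terms are bounded by $C\ell^{-4}$. For $\tau\in(0,1)$, we apply Duhamel's formula on $[t_1-\tau\ell^2,t_1]$. By (\ref{G1}) and (\ref{e1}),
\[
 \ell^{-2}=u(x_1,t_1)\le C(\tau\ell^2)^{-\frac32}\ell^{\frac85}+C\sqrt\tau\,\ell^{-2}.
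\]
Fixing $\tau$ such that $C\sqrt\tau\le\frac12$, we obtain $\ell^{-2}\le C\ell^{-7/5}$. This contradicts $\ell\to0$.
\end{proof}

\section{Backward propagation of small mass. Proof of the main results}
\subsection{Mass concentration at blow-up points}
Lemma \ref{epsreg} needs information on a whole time interval, whereas Theorem \ref{theoC} concerns a single time. We bridge this gap with a finite sequence of shrinking cylinders. The largest of them is so flat that Corollary \ref{flux} applies with only the total mass as input.

\begin{proof}[Proof of Theorem \ref{theoC}]
Let $m_0:=\io u_0$, so that $\mu_t(\R^3)=m_0$ for all $t<T$.

(i) The tuple $(x_0,T,r_0,s,m_0)$ is admissible for small $s$. By Corollary \ref{flux}, $j$ is integrable over $B_{r_0}(x_0)\times(T-s^2,T)$. Since
\begin{equation}\label{c0}
 \frac d{dt}\io u\varphi=-\io j\cdot\na\varphi\qquad\mbox{for }\varphi\in C_0^1(B_{r_0}(x_0)),
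\end{equation}
and since the masses are bounded, $\mu_t$ converges weakly-$*$ in $B_{r_0}(x_0)$.

(ii) Let $q_2$ be the exponent of $L$ in Corollary \ref{flux}, and let $\beta:=4\max\{q_2,\beta_1\}$. The number $\eps_0\le\frac1{200}$ will be fixed below. Given $\overline R\le r_0$ and a small $r>0$, we write $\eps:=\eps(r)$ and $\del:=\sqrt\eps$, and for $k\ge0$ we define
\[
 \widehat R_k:=8^kr,\qquad s_k:=4^k\del r,\qquad M_k:=20\cdot4^{\frac{8k}5}\eps r.
\]
Note that $M_{k+1}\le10M_k$, and that $M_k=20\,\eps r(\widehat R_k/r)^{16/15}$. Let $k_0$ be the first index with $M_{k_0}\ge m_0$. For small $r$ we have $k_0\ge1$ and $\eps\ge\eps_0\lam(1)^{-\beta}r^{1/20}$. Hence
\[
 \widehat R_{k_0}\le r^{\frac1{16}}\Big(\frac{m_0}\eps\Big)^{\frac{15}{16}}\to0\qquad\mbox{and}\qquad\sup_k\frac{s_k^{8/5}}{M_k}\le\frac{r^{3/5}}\eps\to0\qquad\mbox{as }r\to0.
\]
We choose $r_1\le\theta r_0$ such that for $r<r_1$ we have $k_0\ge1$, $\widehat R_{k_0}\le\overline R$, and $s_k^{8/5}\le M_k$ for all $k$.

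Suppose that the assertion fails for some $r<r_1$ and some time $t_1\in[T-\eps r^2,T]=[T-s_0^2,T]$. Then
\begin{equation}\label{c1}
 \mu_{t_1}\big(B_{\widehat R_k}(x_0)\big)\le\frac{M_k}{20}\qquad\mbox{for }1\le k\le k_0.
\end{equation}
We claim that for all $k\ge0$,
\begin{equation}\label{c2}
 \mu_t\big(B_{\widehat R_k}(x_0)\big)\le M_k\qquad\mbox{for all }t\in[T-s_k^2,T).
\end{equation}
This is trivial for $k\ge k_0$. Let $1\le k\le k_0$, and assume (\ref{c2}) for all indices $\ge k$. If $4^i\le A\le4^{i+1}$, then $A\widehat R_k\le\widehat R_{k+i+1}$, $As_k\le s_{k+i+1}$ and $M_{k+i+1}\le10A^{8/5}M_k$. Moreover,
\[
 \frac{10M_k}{\widehat R_k}\Big(\frac{s_k}{\widehat R_k}\Big)^{\frac25}=200\,\eps\,\del^{\frac25}\,2^{-\frac k5}\le1.
\]
So $(x_0,T,\widehat R_k,s_k,10M_k)$ is admissible, and its numbers $\eta$ and $L$ satisfy
\[
 \eta\le201\,\del^2\,2^{-\frac k5}\qquad\mbox{and}\qquad L\le2\del^{-\alpha}\lam(r)+k+3\ln\frac1\del.
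\]
Since $q_2\alpha\le\frac12$ and $q_2\le\frac\beta4$, Corollary \ref{flux} yields
\[
 \frac1{\widehat R_k}\int_{T-s_k^2}^T\int_{B_{\widehat R_k}(x_0)}|j|\ls L^{q_2}\,\del\,2^{-\frac k{10}}M_k\ls\del^{\frac12}\lam(r)^{q_2}M_k\le\eps_0^{\frac14}M_k.
\]
We integrate (\ref{c0}) between $t$ and $t_1$, with a cut-off function $\varphi$ between $B_{\widehat R_{k-1}}(x_0)$ and $B_{\widehat R_k}(x_0)$. If $\eps_0=\eps_0(\Om)$ is small enough, then by (\ref{c1}),
\[
 \mu_t\big(B_{\widehat R_{k-1}}(x_0)\big)\le\frac{M_k}{20}+C\eps_0^{\frac14}M_k\le\frac{M_k}{10}\le M_{k-1}\qquad\mbox{for all }t\in[T-s_k^2,T).
\]
This proves (\ref{c2}) by downward induction.

As $s_k\le\widehat R_k$, it follows that (\ref{e0}) holds with $s_0$ in place of $r$ and with $\Gamma:=10M_0s_0^{-8/5}\ge1$. Furthermore,
\[
 \Gamma s_0^{\frac35}\lam(s_0)^{\beta_1}=200\,\del\,\lam(\del r)^{\beta_1}\le200\,\del^{\frac12}\lam(r)^{\beta_1}\le200\,\eps_0^{\frac14}.
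\]
If we also require $200\,\eps_0^{1/4}\le\eps_1$, then Lemma \ref{epsreg} shows that $x_0\notin\B$, a contradiction.
\end{proof}

\subsection{The size of the blow-up set}
The bound on the dimension follows by applying (\ref{C1}) to the final measure.

\begin{proof}[Proof of Theorem \ref{theoA}]
Suppose first that (\ref{H}) holds with $R_0>\operatorname{diam}\Om$ and some function $\lam$ as in Theorem \ref{theoC}. That theorem then applies at every point of $\bom$. In particular, $\mu_T$ is defined on all of $\R^3$ and has mass $\io u_0$. Let $\Phi(\rho):=\rho\,\lam(\rho)^{-\beta}$. For $\rho\ge r$ we have $\lam(r)^\beta\le(\rho/r)^{1/20}\lam(\rho)^\beta$. So by (\ref{C1}), each $x_0\in\B$ is the center of arbitrarily small balls with
\[
 \mu_T(B_\rho(x_0))\ge\eps_0\Phi(\rho).
\]
By Vitali's covering lemma, there is a disjoint family of such balls $B_{\rho_i}(x_i)$, with radii as small as we like, for which the balls $B_{5\rho_i}(x_i)$ cover $\B$. Since $\Phi(10\rho)\le100\,\Phi(\rho)$, we get $\sum_i\Phi(10\rho_i)\le100\,\eps_0^{-1}\io u_0$. Thus $\B$ has finite Hausdorff measure with respect to $\Phi$.

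Under (\ref{alg}), we can take $\lam(r):=C(\frac1\alpha+\ln_+\frac1r)$ with a large constant $C$. This gives the last statement of the theorem.

If $\gamma<\gamma'<\frac\alpha2$, we can take $\lam(r):=C\max\{1,r^{-2\gamma'}\}$. This gives $\dim_H\B\le1+2\beta\gamma'$, and hence $\dim_H\B\le1+2\beta\gamma\le1+\frac4\alpha\gamma$. If $\gamma\ge\frac\alpha2$, then $1+\frac4\alpha\gamma\ge3$ and there is nothing to prove.
\end{proof}

\subsection{The growth of the critical norm}
Here we apply (\ref{C1}) at a time $t<T$ and add up the contributions of all scales above $(T-t)^{1/3}$.

\begin{proof}[Proof of Theorem \ref{theoB}]
If $\int_{B_R(x_0)}u^{3/2}(\cdot,t)\ge\ln\frac1{T-t}$ along a sequence $t\nearrow T$, then (\ref{B1}) holds. Otherwise, (\ref{H}) is satisfied with $R_0:=R$ and
\[
 \lam(r):=C\Big(\frac1\alpha+\ln\Big(1+\ln_+\frac1r\Big)\Big)
\]
for some large $C$. We apply Theorem \ref{theoC} with $\overline R=8^{-i_0}\le R$, where $i_0$ is a large integer. We fix $i_1\ge i_0$ such that all $r\le8^{-i_1}$ satisfy $r<r_1$ and $r\le\eps(r)$.

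For $t$ close to $T$, let $n$ be the largest integer with $8^{-3n}\ge T-t$, and put
\[
 \theta_l:=8^l\mu_t(B_{8^{-l}}(x_0)),\qquad a_l:=\|u(\cdot,t)\|_{L^{3/2}(B_{8^{-l}}(x_0)\setminus B_{8^{-l-1}}(x_0))}\qquad\mbox{for }l\ge i_0.
\]
By H\"older's inequality, $\theta_l\ls\sum_{k\ge l}8^{l-k}a_k$. Young's inequality for sequences therefore gives
\begin{equation}\label{b1}
 \sum_{l\ge i_0}\theta_l^{\frac32}\ls\sum_{l\ge i_0}a_l^{\frac32}\le\int_{B_R(x_0)}u^{\frac32}(\cdot,t).
\end{equation}
If $i_1\le i\le n$ and $r:=8^{-i}$, then $T-t\le r^3\le\eps(r)r^2$. So (\ref{C1}) provides $l\in\{i_0,\dots,i\}$ with $\theta_l\ge\eps(8^{-i})\,8^{(i-l)/15}$. As $\eps(\cdot)$ is nondecreasing, we obtain
\[
 \eps(8^{-n})^{\frac32}\le\sum_{l=i_0}^i8^{-\frac{i-l}{10}}\,\theta_l^{\frac32}\qquad\mbox{for }i_1\le i\le n.
\]
Summing over $i$ and using (\ref{b1}), we find that
\[
 (n-i_1)\,\eps(8^{-n})^{\frac32}\ls\int_{B_R(x_0)}u^{\frac32}(\cdot,t).
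\]
Here $n$ is comparable to $\ln\frac1{T-t}$, and $\eps(8^{-n})\ge c\,(\ln n)^{-\beta}$ with some $c>0$ independent of $t$. Hence there is $c'>0$ such that
\[
 \int_{B_R(x_0)}u^{\frac32}(\cdot,t)\ge c'\,\frac{\ln\frac1{T-t}}{\big(\ln\ln\frac1{T-t}\big)^{3\beta/2}}
\]
for all $t$ close to $T$. This implies (\ref{B1}).
\end{proof}

\end{document}
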